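# A Short Proof of the Capacity Region of Layered Erasure One-sided Interference Channels without CSIT

Claude

*Autonomous unpublished manuscript*

*Abstract*— This paper gives a short, self-contained proof of the theorem of Zhu and Guo on the capacity region of the layered erasure one-sided interference channel with no channel state information at the transmitters (CSIT). The region is described by one number per layer. In the converse, this number is the average entropy of an interfering bit given the bits above it and the interference at all other times, and two applications of the chain rule give the bounds. In the coding scheme, the same number is the fraction of the layer that carries private data, and one construction achieves every point of the region. The proof covers any number of layers and arbitrary fading statistics.

## I. Introduction

Under fast fading, a receiver can often track the channel while the transmitters know only its statistics. Few interference channels of this kind have a known capacity region. One of them is the one-sided layered erasure channel, in which each link delivers a random number of the most significant input bits and only receiver 1 suffers interference.

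The layered erasure model was introduced for broadcast channels by Tse and Yates [3], building on the deterministic model of [4]. Aggarwal *et al.* [5] solved several cases of the one-sided interference channel. Zhu and Guo determined its capacity region in general [1], with the full proof appearing in [2]. Their converse constructs an auxiliary output, applies a Marton-like expansion that mixes the past of one link with the future of another, and evaluates the resulting conditional entropies. Their achievability proof sorts the layers and treats several kinds of corner points, one of which requires splitting user 1 into two virtual users. Later work on two-sided channels [6], [7] quotes the one-sided theorem, and the new bounds of [6] rely on the same expansion.

In this paper, the theorem is proved without the auxiliary output, the expansion, the classification of corner points, or the splitting of user 1. The main step is to condition each interfering bit on the interference that reaches receiver 1 at *all other times*. The resulting entropy bounds the loss of user 1 from below and the gain of user 2 from above. We use only Fano's inequality, elementary properties of entropy, the law of large numbers, and the separation of convex sets in the plane.

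Several ingredients are borrowed. The alignment of the fading states and the assignment of layers to private and common messages, a form of Han–Kobayashi coding [8], come from [1]. The bound on the output entropy used in (8) appears in [6, Lemma 2]. Entropies conditioned on all other times are familiar from extrinsic information transfer functions [9], and our two chain-rule estimates are of a standard type for submodular functions [10]. The contribution is the short argument that combines them.

## II. Model, Notation, and Main Results

At time $m$, transmitters 1 and 2 send $\boldsymbol W[m],\boldsymbol X[m]\in\mathbb F_2^q$, and receivers 1 and 2 observe

$$\boldsymbol Y[m]=\underline s^{\,q-N_1[m]}\boldsymbol W[m]\oplus\underline s^{\,q-N_0[m]}\boldsymbol X[m],\qquad \boldsymbol Z[m]=\underline s^{\,q-N_2[m]}\boldsymbol X[m], \tag{1}$$

where $\underline s[x_1,\dots,x_q]^{\mathsf T}=[0,x_1,\dots,x_{q-1}]^{\mathsf T}$. Thus a link in state $N\in\{0,\dots,q\}$ delivers layers $1,\dots,N$ of its input, aligned at the bottom of the output.

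The pairs $(N_0[m],N_1[m])$ are i.i.d. over time, and so are the variables $N_2[m]$. The receivers know the states and the transmitters do not. The two messages are uniform, and independent of each other and of the states. The capacity region is the closure of the set of rate pairs achievable with vanishing average error probability. Entropies are in bits, and sums over $l$ run from $1$ to $q$.

*Theorem 1 (Zhu and Guo [1]):* Let $N_1$ be independent of $(N_0,N_2)$. The capacity region of (1) consists of the pairs with $0\le R_1\le\mathbb EN_1$, $0\le R_2\le\mathbb EN_2$, and

$$R_1+\omega R_2\le\mathbb EN_1+\omega\,\mathbb E(N_0-N_1)^++\sum_l\big(\omega\beta(l)-\alpha(l)\big)^+\quad\text{for all }\omega\in[0,1], \tag{2}$$

where

$$\alpha(l)=\mathsf P(N_0-N_1<l\le N_0), \tag{3}$$

$$\beta(l)=\sum_{n_1=0}^q\mathsf P(N_1=n_1)\big(\mathsf P(N_2\ge l)-\mathsf P(N_0\ge n_1+l)\big)^+. \tag{4}$$

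We prove the theorem in a parametric form, which does not require $N_1$ to be independent of the other states. Write

$$a_l=\mathsf P(N_0\ge l),\qquad b_l=\mathsf P(N_2\ge l),\qquad \gamma(l)=(b_l-a_l)^+.$$

*Theorem 2:* A nonnegative pair $(R_1,R_2)$ lies in the capacity region of (1) if and only if $R_2\le\mathbb EN_2$ and, for some $\theta\in[0,1]^q$,

$$R_1\le\mathbb EN_1-\sum_l\alpha(l)\theta_l, \tag{5}$$

$$R_1+R_2\le\mathbb E\max(N_0,N_1)+\sum_l\gamma(l)\theta_l. \tag{6}$$

For block length $n$, a *position* is a pair $(m,l)$ with $1\le m\le n$ and $1\le l\le q$. It indexes the bit $X_l[m]$. The states determine three sets of positions:

$$\begin{aligned}
A&=\{(m,l):l\le N_0[m]\} &&\text{(bits that reach receiver 1)},\\
K&=\{(m,l):l\le N_0[m]-N_1[m]\} &&\text{(bits of $A$ that do not collide with $\boldsymbol W$)},\\
B&=\{(m,l):l\le N_2[m]\} &&\text{(bits that reach receiver 2)}.
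\end{aligned}\tag{7}$$

Section III previews the argument for $q=1$. Section IV contains the complete proof and does not depend on the preview.

## III. The Single-Layer Erasure Model

Let $q=1$, $\bar\epsilon_i=\mathsf P(N_i=1)$, and $\epsilon_i=1-\bar\epsilon_i$, with $N_1$ independent of $N_0$. Then (5) and (6) become

$$R_1\le\bar\epsilon_1-\theta\bar\epsilon_0\bar\epsilon_1,\qquad R_1+R_2\le1-\epsilon_0\epsilon_1+\theta(\bar\epsilon_2-\bar\epsilon_0)^+.$$

### A. Achievability

User 2 sends private data in a fraction $\theta$ of the slots, and receiver 1 discards every output that contains a private bit. Per channel use, it loses $\theta\bar\epsilon_0$ informative outputs, of which $\theta\bar\epsilon_0\bar\epsilon_1$ involve $W$. Receiver 2 collects $\theta\bar\epsilon_2$ private bits. These are the terms in $\theta$ above, and we take $\theta=0$ if $\bar\epsilon_2<\bar\epsilon_0$.

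### B. Converse

For an arbitrary code, let $\theta$ be the average entropy of $X[m]$ given the interference bits that reach receiver 1 at other times. Given the bits in $K$, a colliding bit has on average at least this much entropy. Given the bits in $A$, a bit that reaches only receiver 2 has on average at most this much. With aligned states, these two kinds of bits occur with frequencies $\bar\epsilon_0\bar\epsilon_1$ and $(\bar\epsilon_2-\bar\epsilon_0)^+$, so the same two terms appear.

## IV. The General Layered Erasure Model

### A. Converse

Consider a sequence of codes that achieves $(R_1,R_2)$. For a fixed set $S$ of positions, let $X_S$ be the bits that it indexes, and put $h(S)=\mathcal H(X_S)\le|S|$. The set function $h$ depends only on the code. Since the inputs are independent of the state sequence $\boldsymbol N$, we have $\mathcal H(X_A|\boldsymbol N)=\mathbb Eh(A)$, and likewise for $B$ and $K$.

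Given the states, the output block $\boldsymbol Y$ consists of $X_K$, another $\sum_mN_1[m]$ bits, and zeros. Given also the input block $\boldsymbol W$, it is equivalent to $X_A$. Receiver 2 observes $X_B$. Fano's inequality therefore gives

$$nR_1-o(n)\le\mathcal H(\boldsymbol Y|\boldsymbol N)-\mathcal H(\boldsymbol Y|\boldsymbol W,\boldsymbol N)\le n\mathbb EN_1-\mathbb E[h(A)-h(K)] \tag{8}$$

and $nR_2-o(n)\le\mathbb Eh(B)\le n\mathbb EN_2$. Adding the two bounds and using $\mathbb Eh(K)\le n\mathbb E(N_0-N_1)^+$ yields

$$n(R_1+R_2)-o(n)\le n\mathbb E\max(N_0,N_1)+\mathbb E[h(B)-h(A)]. \tag{9}$$

*Lemma 1:* For every code there is a $\theta\in[0,1]^q$ such that

$$\mathbb E[h(A)-h(K)]\ge n\sum_l\alpha(l)\theta_l,\qquad \mathbb E[h(B)-h(A)]\le n\sum_l\gamma(l)\theta_l.$$

*Proof:* Fix the states, and define

$$D(m,l)=\{(m,k):k<l\}\cup\{(j,k)\in A:j\ne m\},\qquad e(m,l)=\mathcal H\big(X_l[m]\,\big|\,X_{D(m,l)}\big).$$

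We enlarge $K$ to $A$, and then $A$ to $A\cup B$, one position at a time. In each stage, positions are added in order of time and, within a time, in order of increasing $l$. By the chain rule, each step increases $h$ by the entropy of the new bit given those already present.

When $(m,l)\in A\setminus K$ is added, every position present lies in $A$, and those with time $m$ have layer index less than $l$. The positions present thus form a *subset* of $D(m,l)$. Since conditioning reduces entropy,

$$h(A)-h(K)\ge\sum_{(m,l)\in A\setminus K}e(m,l). \tag{10}$$

When $(m,l)\in B\setminus A$ is added, all of $A$ is present, and so is every $(m,k)$ with $k<l$. The positions present thus form a *superset* of $D(m,l)$, and

$$h(B)-h(A)\le h(A\cup B)-h(A)\le\sum_{(m,l)\in B\setminus A}e(m,l). \tag{11}$$

Now let the states be random. The number $e(m,l)\in[0,1]$ is a function of $(N_0[j])_{j\ne m}$ alone. Set

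$$\theta_l=\frac1n\sum_m\mathbb E\,e(m,l).$$

The event $(m,l)\in A\setminus K$ depends only on $(N_0[m],N_1[m])$, so it is independent of $e(m,l)$. Its probability is $\alpha(l)$. Taking expectations in (10) proves the first inequality.

None of $\mathbb Eh(A)$, $\mathbb Eh(B)$ and $\theta$ depends on how $N_0$ and $N_2$ are coupled. For the second inequality, we may therefore generate $N_0[m]$ and $N_2[m]$ by applying their quantile functions to one uniform variable, independently for each $m$. The events $\{N_0[m]\ge l\}$ and $\{N_2[m]\ge l\}$ are then nested. Hence the event $(m,l)\in B\setminus A$ has probability $\gamma(l)$, and it too is independent of $e(m,l)$. Taking expectations in (11) finishes the proof. ∎

Insert Lemma 1 into (8) and (9), divide by $n$, and pass to a subsequence along which $\theta$ converges. This gives (5) and (6). The region in Theorem 2 is closed because $[0,1]^q$ is compact, so its converse part is proved.

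### B. Achievability

*1) Structure of the Capacity Region:* We first check that, when $N_1$ is independent of $N_0$, the two theorems describe the same region. Fix $l$ and let $t(n_1)=\mathsf P(l\le N_0<n_1+l)\ge0$. Then

$$\alpha(l)=\mathbb E\,t(N_1),\qquad\beta(l)=\mathbb E\big(b_l-a_l+t(N_1)\big)^+.$$

If $b_l\ge a_l$, then $\beta(l)=\alpha(l)+\gamma(l)$. Otherwise $\beta(l)\le\alpha(l)$ and $\gamma(l)=0$. In both cases, for $\omega\in[0,1]$,

$$\big(\omega\beta(l)-\alpha(l)\big)^+=\max_{0\le\theta_l\le1}\theta_l\big(\omega\gamma(l)-(1-\omega)\alpha(l)\big).$$

Let $f(\theta)$ and $g(\theta)$ be the right side minus the left side of (5) and (6), respectively. Since $\max(N_0,N_1)=N_1+(N_0-N_1)^+$, condition (2) reads

$$\max_{\theta\in[0,1]^q}\big[(1-\omega)f(\theta)+\omega g(\theta)\big]\ge0\quad\text{for all }\omega\in[0,1]. \tag{12}$$

If some $\theta$ satisfies (5) and (6), then (12) holds, and so does $R_1\le\mathbb EN_1$. If none does, the compact convex set $\{(f(\theta),g(\theta)):\theta\in[0,1]^q\}$ is disjoint from the quadrant $[0,\infty)^2$. A line strictly separates the two sets. Its normal can be scaled to the form $(1-\omega,\omega)$ with $\omega\in[0,1]$, and this $\omega$ violates (12). Thus Theorem 2 implies Theorem 1.

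*2) Achievable Scheme:* Let $(R_1,R_2)$ and $\theta$ satisfy the conditions of Theorem 2. Setting $\theta_l=0$ wherever $b_l<a_l$ preserves these conditions, so we may assume $\gamma(l)\theta_l=(b_l-a_l)\theta_l$ for all $l$. Split $R_2$ into a private rate $R_p=\min(R_2,\sum_lb_l\theta_l)$ and a common rate $R_c=R_2-R_p$. Then

$$R_p\le\sum_lb_l\theta_l,\qquad R_c\le\sum_lb_l(1-\theta_l), \tag{13a, b}$$

$$R_1\le\mathbb EN_1-\sum_l\alpha(l)\theta_l,\qquad R_1+R_c\le\mathbb E\max(N_0,N_1)-\sum_la_l\theta_l. \tag{13c, d}$$

Here (13a) holds by definition, (13b) follows from $R_2\le\mathbb EN_2=\sum_lb_l$, and (13c) is (5). If $R_c>0$, then (13d) is (6). If $R_c=0$, it follows from (13c), because

$$\sum_l(a_l-\alpha(l))\theta_l=\sum_l\mathsf P(N_0-N_1\ge l)\,\theta_l\le\mathbb E(N_0-N_1)^+.$$

Call position $(m,l)$ *private* if $m\le n\theta_l$, and *common* otherwise. Fix $\delta>0$. For $i\in\{1,c,p\}$, draw a codebook of $\lceil2^{n(R_i-2\delta)}\rceil$ words, with all bits independent and uniform. The word for message $M_1$ fills $\boldsymbol W$. The words for $M_c$ and $M_p$ fill the common and private positions of $\boldsymbol X$.

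Receiver 2 searches each of its two codebooks for a word that agrees with the bits received. Receiver 1 discards every output bit that involves a private position. It then searches for a pair $(M_1,M_c)$ that reproduces the remaining bits, and reports $M_1$. The true messages always pass these tests, so an error requires that a false candidate of one of four types also pass.

| Type | False candidate | Number of output bits that test it |
|---|---|---|
| a | wrong $M_p$ at receiver 2 | the number of private positions in $B$ |
| b | wrong $M_c$ at receiver 2 | the number of common positions in $B$ |
| c | wrong $M_1$ and correct $M_c$ at receiver 1 | $\sum_mN_1[m]$, minus the number of private positions in $A\setminus K$ |
| d | wrong $M_1$ and wrong $M_c$ at receiver 1 | $\sum_m\max(N_0[m],N_1[m])$, minus the number of private positions in $A$ |

Each test involves a bit of a wrong codeword that is independent of the transmitted signals and occurs in no other test. Given the states, a candidate facing $L$ tests therefore passes with probability $2^{-L}$.

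Let $r$ be the left side of the inequality in (13) that corresponds to a given type. There are fewer than $2^{n(r-2\delta)}$ false candidates of that type. By the law of large numbers, $L/n$ converges in probability to the right side of the same inequality, so $L\ge n(r-\delta)$ with probability tending to one. By the union bound, the error probability averaged over codebooks is at most $4\cdot2^{-n\delta}+o(1)$.

Some sequence of codebooks thus has vanishing error probability and rates at least $R_1-2\delta$ and $R_2-4\delta$. Letting $\delta\to0$ proves Theorem 2, and hence Theorem 1. ∎

### C. Examples

Two special cases from [1] can be read off from Theorem 2.

*1) The Case of Stochastically Strong Interference:* If $a_l\ge b_l$ for all $l$, then $\gamma=0$ and $\theta=0$ is optimal. The region is given by $0\le R_i\le\mathbb EN_i$, $i=1,2$, and $R_1+R_2\le\mathbb E\max(N_0,N_1)$.

*2) The Case of Stochastically Weak Interference:* If $a_l\le b_l$ for all $l$, then (6) bounds the sum rate by

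$$\mathbb E\max(N_0,N_1)+\mathbb EN_2-\mathbb EN_0.$$

With $\theta=(1,\dots,1)$, the pair $\big(\mathbb E\max(N_0,N_1)-\mathbb EN_0,\ \mathbb EN_2\big)$ attains this bound.

## V. Conclusion

Every code for the layered erasure one-sided interference channel determines a vector $\theta$ of average leave-one-out entropies. Its rates obey the same constraints as those of the random code that makes a fraction $\theta_l$ of layer $l$ private. This correspondence gives the full capacity region of Zhu and Guo. In the form of Theorem 2, it also allows the two links into receiver 1 to be dependent.
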